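# On the five-loop strong coupling beta-function in the SM: terms nonlinear in the Higgs self-coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** The five-loop beta-function of the strong coupling is studied in the gaugeless limit of the SM. All terms with two or more powers of the Higgs self-coupling are found in the $\overline{\rm MS}$ scheme for an arbitrary colour group. The hardest graphs contain a quark box. They are reduced to two-loop integrals by means of a conformal inversion and a self-dual background field. The six-loop term with the highest power of the self-coupling is obtained as well.

---

The couplings of the Standard Model (SM) are measured near the electroweak scale, while questions such as vacuum stability [1] are decided at much higher energies. Renormalization-group equations connect the two regions. The strong coupling plays an important role here, since it controls the top Yukawa coupling, which in turn drives the Higgs self-coupling down.

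The four-loop top-Yukawa and self-coupling corrections to the running of $g_s$ were found by Bednyakov and Pikelner [2] and by Zoller [3]. The $\gamma_5$ prescription of Ref. [2] was later confirmed by Weyl consistency conditions [4]. Four-loop gauge beta-functions are now available in the full SM [5,6] and in a general theory [7]. At five loops one knows the pure QCD result [8] and, in gauge-Yukawa models, the chains of fermion bubbles [9]. To our knowledge, no five-loop term involving the Higgs self-coupling has been calculated. In this paper we find all such terms that are at least quadratic in it.

As in Ref. [2], only $g_s$, $y_t$ and the potential $\lambda(\Phi^\dagger\Phi)^2$ are kept. We define

$$
\frac{da_s}{d\ln\mu^2}=-\sum_{i\ge0}\beta_i,\qquad \mathcal F\equiv\frac{d(1/a_s)}{d\ln\mu^2},\qquad 16\pi^2\{a_s,a_t,a_\lambda\}=\{g_s^2,y_t^2,\lambda\},\tag{1}
$$

where $\beta_i$ is the $(i+1)$-loop term. Let $N_c$ be the number of colours, $b=N_ca_t$, and $\gamma$ the Higgs anomalous dimension. The following known terms [2,3,10] serve as input or as checks:

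$$
\begin{aligned}
\mathcal F/T_F&\supset 4a_t+a_sa_t(6C_F+24C_A)-9a_t^2-7a_tb+60a_t^2a_\lambda-72a_ta_\lambda^2+3a_tb^2-50C_Aa_sa_tb,\\
\beta_t/a_t&\supset\gamma+\tfrac32a_t-6C_Fa_s-12a_ta_\lambda,\qquad \beta_\lambda/a_\lambda\supset12a_\lambda+2b-156a_\lambda^2 .
\end{aligned}\tag{2}
$$

The Higgs field is colourless, so the required five-loop terms of $\mathcal F$ are $a_ta_\lambda^3$, $a_sa_ta_\lambda^2$ and $a_t^2a_\lambda^2$. Both external gluons are attached to the same quark loop. Apart from scaleless tadpoles, there are three classes of graphs:

- **I.** The quark loop has two Yukawa vertices, joined by a dressed Higgs propagator.
- **II.** The loop has an additional gluon or Higgs line, and a two-loop scalar sunset is inserted in a Higgs line.
- **III.** The loop has four Yukawa vertices, joined by the one-loop scalar four-point function.

In each graph only one trace can produce a Levi-Civita tensor, so the $\gamma_5$ ambiguity of Ref. [2] does not arise.

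We work in $d=4-2\epsilon$. The factor $G_\epsilon=\Gamma(1+\epsilon)\Gamma^2(1-\epsilon)/\Gamma(1-2\epsilon)$ is removed from each loop, which does not affect the beta-functions. The basic one-loop integral is

$$
G(\alpha,\alpha')=\frac{\Gamma(\frac d2-\alpha)\Gamma(\frac d2-\alpha')\Gamma(\alpha+\alpha'-\frac d2)}{G_\epsilon\,\Gamma(\alpha)\Gamma(\alpha')\Gamma(d-\alpha-\alpha')},\qquad B\equiv G(1,1)=\frac1{\epsilon(1-2\epsilon)} .
$$

Let us first explain how the counterterms are extracted. The method is a form of infrared rearrangement [11] and extends the usual summation of bubble chains [12]. We mark one line in each graph and denote its coupling by $a'$. When the momentum $k$ of this line is large, the operator product expansion (OPE) replaces it by local operators. Up to field redefinitions, those of dimension four shift the couplings $g^I=(1/a_s,a_t,\dots)$ by $-H^I\,dk^2/k^2$. The renormalized coefficients are regular in $\epsilon$, and at $k^2=\mu^2$ we write $H=\sum_n\epsilon^nH_n$. The graphs then contribute

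$$
\delta\beta=\sum_{n\ge0}\mathcal M^nH_n,\qquad \mathcal MK=[\beta,\ell^{-1}K],\qquad[\beta,K]^I=\beta^J\partial_JK^I-K^J\partial_J\beta^I .\tag{3}
$$

Here $\ell$ multiplies each term by its number of loops. The vector $\beta$ describes the running of $a'$ and of the couplings of the theory without the marked line.

To derive Eq. (3), put $\mathcal D=\epsilon\ell-[\beta,\cdot\,]$ and $U=\int_{\mu^2}^\infty H\,dk^2/k^2$. Renormalization-group invariance gives $\partial H/\partial\ln k^2=-\mathcal DH$, so $\mathcal DU=H$. The counterterm $L$ is the pole part of $U$, and $\delta\beta=\mathcal DL$. Hence $H=\delta\beta+\mathcal DK$ with regular $K=U-L$ and $\epsilon$-independent $\delta\beta$. This decomposition is unique, because the lowest-loop term of $\mathcal DK$ is proportional to $\epsilon$. Iterating the identity $\epsilon K=\mathcal D\ell^{-1}K+\mathcal MK$ produces it and proves Eq. (3).

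We need only the components $H^s$ and $H^t$ along $1/a_s$ and $a_t$. To our accuracy,

$$
(\mathcal MK)^s=\beta\cdot\partial\,\ell^{-1}K^s-4T_F\,\ell^{-1}K^t,\qquad(\mathcal MK)^t=\beta\cdot\partial\,\ell^{-1}K^t .
$$

The coefficient $H^s$ can be computed in a constant background field $F_{\mu\nu}$ [13]. With $r=x-y$, the quark propagator is a phase times $S_0+S_1$, where $S_0$ is the free propagator and

$$
S_1\propto\Gamma(1-\epsilon)\,r_\rho\gamma^{[\rho\mu\nu]}F_{\mu\nu}\,(r^2)^{\epsilon-1}.
$$

The second-order term vanishes after averaging over the directions of $F$. A loop with two Yukawa vertices therefore gives ${\rm tr}\,S_1S_1\propto\frac{d-2}{d}\Gamma^2(1-\epsilon)F^2(r^2)^{2\epsilon-1}$. Its Fourier transform, multiplied by the angular factor $1/\Gamma(2-\epsilon)$, yields

$$
H^s=4T_Fa'h,\qquad h=\frac{1}{(1-\epsilon/2)\,\Gamma(1-\epsilon)\,G_\epsilon}=\frac{1+2\zeta_3\epsilon^3+\dots}{1-\epsilon/2}.\tag{4}
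$$

The normalization is fixed by Eq. (2). The one-loop quark self-energy gives the same function $h$, through the angular average $(d-2)/d$.

We start with class I, where Eq. (4) is divided by the renormalized inverse propagator $1+\Pi=Z_\Phi(1+\Pi_0)$. With the standard $O(4)$ weights, the bare self-energy is

$$
\Pi_0=b_0B+12a_{\lambda0}^2\left[s_2-12a_{\lambda0}s_3-3b_0s_3'+a_{\lambda0}^2\,(60s_4+84s_4'-36s_4'')\right].
$$

Most of these integrals are products of one-loop functions:

$$
s_n=-B^{n-1}G(1,(n-1)\epsilon),\quad s_3'=-B\,G(1,1+\epsilon)G(1,2\epsilon),\quad s_4''=-s_2\,G(1,1+2\epsilon)G(1,3\epsilon).
$$

The remaining one is needed only at six loops. It is the sum of two master integrals of Ref. [14]:

$$
s_4'=(1-2\epsilon)^{-4}\left(\frac3{8\epsilon^3}+\frac{37}{16\epsilon^2}+\frac{405}{32\epsilon}+\frac{4193}{64}-12\zeta_3\right).
$$

We substitute $b_0=b/Z_\Phi$ and $a_{\lambda0}/a_\lambda=1+(12a_\lambda+2b)/\epsilon+a_\lambda^2(144/\epsilon^2-78/\epsilon)$. The poles give

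$$
\gamma=b+6a_\lambda^2-36a_\lambda^3-\tfrac{45}2ba_\lambda^2+1170a_\lambda^4 ,
$$

and the regular part is

$$
\begin{aligned}
\Pi={}&b(2+4\epsilon)+a_\lambda^2\left[\tfrac{39}2+\tfrac{345}4\epsilon+\left(\tfrac{2595}8-18\zeta_3\right)\epsilon^2\right]-\tfrac{813}4ba_\lambda^2\\
&-a_\lambda^3\left[1002+(8343-336\zeta_3)\epsilon\right]+a_\lambda^4\left(\tfrac{555003}8-324\zeta_3\right).
\end{aligned}
$$

In units of $T_Fa'$, the terms of $H^s$ that we need are

$$
\begin{aligned}
H_0&=4-8b+16b^2-78a_\lambda^2+4008a_\lambda^3+1125ba_\lambda^2-\left(\tfrac{551961}2-1296\zeta_3\right)a_\lambda^4,\\
H_1&=2-20b-384a_\lambda^2+(35376-1344\zeta_3)a_\lambda^3,\\
H_2&=1-\left(\tfrac{2979}2-72\zeta_3\right)a_\lambda^2,\qquad H_3=\tfrac12+8\zeta_3 .
\end{aligned}
$$

In this class $\mathcal M$ multiplies $a'b^ia_\lambda^j$ by $[(1+i)\gamma+j\beta_\lambda/a_\lambda]/(2+i+j)$. Equation (3) reproduces the coefficients $-7$, $3$ and $-72$ of Eq. (2). At five loops it gives $4008-2340+18$ for $a_\lambda^3$ and $1125-\frac{1165}2+\frac{23}4$ for $ba_\lambda^2$. Including the six-loop term, we have

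$$
\mathcal F_{\rm I}=T_Fa_t\left[1686\,a_\lambda^3+\tfrac{2193}4\,b\,a_\lambda^2-\left(55368+\tfrac{21168}5\zeta_3\right)a_\lambda^4\right].\tag{5}
$$

Class II requires no new integrals, because a sunset and a fermion bubble probe the same OPE coefficient. We mark the line that carries the insertion. The additional line is described by $(c,\eta,\theta)=(a_s,-6C_F,0)$ for a gluon and $(a_t,\frac32,1)$ for a Higgs boson. The one-loop Yukawa vertex correction vanishes in our model, so

$$
H^s=T_Fa'\,\frac{4h+c\,(u_0+u_1\epsilon+\dots)}{1+\Pi},\qquad H^t=\frac{\theta\eta\,c\,a'h}{1+\Pi},
$$

with unknown constants $u_0$ and $u_1$.

Without an insertion, Eq. (3) gives $u_0+\eta-2\theta\eta$ for the coefficient of $T_Fa'c$. By Eq. (2) this equals $6C_F+24C_A$ for the gluon. For the Higgs boson it equals $-18$, since either of two lines can be marked. Thus $u_0=12C_F+24C_A$ and $u_0=-\frac{33}2$, respectively.

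Now consider a $j$-loop insertion that contributes $\kappa$ to $\gamma$ and $-\kappa(4\pi_0+w\epsilon)$ to $4h/(1+\Pi)$. The bubble has $(j,\kappa,\pi_0,w)=(1,b,2,20)$, and the sunset has $(2,6a_\lambda^2,\frac{13}4,64)$. With $\beta_{a'}=a'(\kappa+\eta c)$, the coefficient of $T_Fa'c\,\kappa$ in Eq. (3) is

$$
Q_j=-u_0\pi_0+\frac{u_1}3-\eta\,\frac{w-\frac12}{2+j}+\frac\eta6+\theta\eta\left(\frac{w-1}{1+j}-\frac13\right).
$$

The unknown $u_1$ cancels in the difference

$$
Q_2-Q_1=-\tfrac54u_0-\tfrac{75}8\eta+\tfrac{23}2\theta\eta .
$$

The numbers $Q_1$ can be read from the four-loop $\tau$-Yukawa terms, which enter through $b\to b+a_\tau$. For $SU(3)$ these are $\mathcal F\supset-\frac{133}3a_sa_ta_\tau+\frac{181}8a_t^2a_\tau$ [6]. The first one, together with the last term of $\mathcal F$ in Eq. (2), gives $Q_1=46C_F-50C_A$ for the gluon. From the second we subtract the double bubble $3T_Fa_t(b+a_\tau)^2$ and obtain $Q_1=\frac{181}4-18=\frac{109}4$. Therefore $Q_2=\frac{349}4C_F-80C_A$ and $Q_2=\frac{817}{16}$, and

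$$
\mathcal F_{\rm II}=T_Fa_ta_\lambda^2\left[a_s\left(\tfrac{1047}2C_F-480C_A\right)+\tfrac{2451}8\,a_t\right].\tag{6}
$$

We now come to the main difficulty, the box graphs of class III. We call the four scalar lines leaving the box *spokes*. The scalar bubble groups them into adjacent ($\parallel$) or opposite ($\times$) pairs. The box has the isospin structure $(\Phi_2^\dagger\Phi_1)(\Phi_4^\dagger\Phi_3)$, so the pairings $(12|34)$, $(23|41)$ and $(13|24)$ have weights $6$, $4$ and $2$ relative to the tree vertex. We split the quartic vertex in the corresponding channel and mark the auxiliary line between its halves. This line is dressed by the factor $1-\kappa(2+4\epsilon)$, with $\kappa_\parallel=10a_\lambda$ and $\kappa_\times=2a_\lambda$.

Following the ideas of Ref. [15], we give the marked line a factor $(k^2)^{-\sigma}$ and replace the spoke propagators by $(l^2)^{-1-\delta}$. For each graph, $\sigma$ is chosen so that the graph diverges logarithmically. The coefficient of $dk^2/k^2$ will be called its *period*. At $\delta=0$ the period is the bare OPE coefficient. At $\sigma=0$ it does not depend on the channel.

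Three periods are needed. The first, $V$, belongs to the two-loop Yukawa vertex, obtained by removing one vertex of the box. It reduces to the one-loop integrals of $k\cdot l/[l^{4+2\delta}(k-l)^{2+2\delta}]$ and $l\cdot(l-k)/[l^2(l-k)^2]^{2+\delta}$. Up to terms cubic in $\epsilon$ and $\delta$,

$$
V_\parallel=\frac1{(1-\epsilon)(1+\delta)(1-2\epsilon-2\delta)},\qquad V_\times=\frac1{(1-\epsilon)(1+\delta)^2}.\tag{7}
$$

The second period, $p$, belongs to the box at order $F^2$ and has $\sigma=-4\epsilon-4\delta$. The third, $e$, belongs to the quark self-energy obtained by cutting one side of the box, and has $\sigma=-3\epsilon-4\delta$.

By power counting in coordinate space, the only subdivergence of $p$ and $e$ is the Yukawa vertex. It occurs in four ways in $p$ and in two ways in $e$, and in both cases the remaining graph is $h$. We normalize the periods by

$$
p=\frac{4hV}{2\epsilon+\delta}+\hat p,\qquad e=\frac{2hV}{\epsilon+\delta}+\hat e,\tag{8}
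$$

where $\hat p$ and $\hat e$ are regular at $\epsilon=\delta=0$. Subtracting the two-loop counterterm $2T_FH^t/\epsilon$ and using $2(h-1)/\epsilon=h+O(\epsilon^2)$, we have at $\delta=0$

$$
H^t=-12a'a_t^2\,V,\qquad H^s=-12T_Fa'a_t^2\,P,\qquad P=hV+\hat p .\tag{9}
$$

At five loops $\hat p$ is needed only to first order. It is therefore enough to evaluate it on the two lines $\sigma=0$ and $\epsilon=0$.

On the line $\sigma=0$ we have $\delta=-\epsilon$, and every spoke is proportional to $1/x^2$. An inversion about the quartic vertex turns the spokes into a constant quark mass $m$ and the background into $A_\mu\propto F_{\mu\nu}x_\nu/x^4$. The period is then given by the $m^4$ term of the one-loop vacuum polarization, which is proportional to $(1+\epsilon)G_\epsilon/\epsilon$. The Fourier transforms of the two fields supply $\Gamma^2(1-\epsilon)/d$, the spokes $\Gamma^{-4}(1-\epsilon)$, and the angular integration $1/\Gamma(2-\epsilon)$. Fixing the constant factor by the pole in Eq. (8), we find

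$$
p=\frac{4(1+\epsilon)}{\epsilon(1-\epsilon)(1-\epsilon/2)}+O(\epsilon^2),\qquad\text{so that}\qquad\hat p_\parallel=-4\epsilon,\quad\hat p_\times=-4-18\epsilon .\tag{10}
$$

On the line $\epsilon=0$ we shall prove that

$$
p=\tfrac12\sum_{\text{four sides}}e+O(\delta^2).\tag{11}
$$

The argument is inspired by the propagators in self-dual fields [16] and by the zero-mode derivation of the NSVZ relation [17].

In four dimensions the $F^2$ coefficient may be computed with a self-dual field, provided the two chiralities of the loop are summed. We represent vectors by quaternions and write $\langle q\rangle$ for the scalar part. The field is an imaginary quaternion $f$ with $f^2=\varphi\propto F^2$. Averaging over its directions amounts to $fqf\to\varphi(4\langle q\rangle-q)/3$. After the phase $\exp2\langle fx\bar y\rangle$ is factored out, the Weyl operators are $\partial+2fr$ and $\bar\partial-2\bar rf$. The propagators are

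$$
S^+=\frac{E\,r}{r^4},\qquad S^-=\frac{\bar r\,E}{r^4},\qquad E=1-fr^2+\xi\varphi r^4,
$$

with $\xi=0$.

Let $\tilde p$ be the period computed with $\xi=-\frac12$ instead. The extra term replaces one side of the box by the polynomial $r$, and so produces the self-energy periods $e$. The poles of the box are proportional to the $\varphi$ term of $\langle E^2\rangle$, that is, to $1+2\xi$. Hence $\tilde p$ is regular, and Eq. (8) shows that $\tilde p=p-\frac12\sum e$. It remains to show that $\tilde p$ vanishes through first order.

For $\xi=-\frac12$, two opposite vertices of the box, say 1 and 3, can be integrated exactly. Let

$$
W_0(x,y)=\int\frac{d^4x_1}{\pi^2}\,\frac{S^-(x,x_1)S^+(x_1,y)}{x_1^2},
$$

with the phases included in the integrand and the overall phase removed. Since $(\partial+2fr)S^-=2\pi^2\delta^4(r)-4\varphi$, this function obeys

$$
(\partial+2fr)W_0=\frac{2S^+}{x^2}+\frac{4\varphi\,y}{y^2}
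$$

and a mirror equation in $y$. Substitution shows that the averaged solution is

$$
W_0=-\frac{\bar x\left[r^{-2}-f-\frac12\varphi r^2+\frac43\varphi\,(x\bar y-x\cdot y)\right]y}{x^2y^2}.\tag{12}
$$

Two solutions with these singularities differ by a homogeneous polynomial, which on dimensional grounds is a constant of order $\varphi$. That constant is zero, because the $\varphi$ terms of the integral and of Eq. (12) both vanish at $x=y$.

Let $W_z$ be the same function with the spoke ending at the point $z$. Put $x'=x-z$ and $y'=y-z$, and denote the squares of $x,x',y,y'$ by $X,X',Y,Y'$. Using $2\langle x\bar x'y'\bar y\rangle=XY'+X'Y-r^2$, we obtain

$$
\begin{aligned}
\langle W_z(x,y)W_0(y,x)\rangle\big|_\varphi&=\frac{\varphi\,\mathcal N}{3XX'YY'},\\
\mathcal N&=z^4-(X-X')(Y-Y')+\frac{(X'Y-XY')(X-X'-Y+Y')}{r^2}.
\end{aligned}\tag{13}
$$

This vanishes identically at $z=0$. Consequently $\tilde p$ vanishes at zeroth order. It also stays zero when we change the exponents of spokes 2 and 4, or of the marked line in the channel $\times$.

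The remaining variations are the exponent of spoke 1 or 3 and that of the marked line in the channel $\parallel$. Each is compensated on spoke 2 to keep the graph logarithmic. To first order, a factor $(k^2)^{-\sigma}$ acts as the kernel $\sigma/(\pi^2z^4)$, which moves the ends of the corresponding spokes from $0$ to $z$. The two variations are therefore proportional to

$$
J_1=\int\frac{d^4x\,d^4y\;\mathcal N}{\pi^4\,X^2X'\,Y^2Y'},\qquad J_2=\int\frac{d^4x\,d^4y\;\mathcal N}{\pi^4\,X^2X'\,YY'^2},\qquad z^2=1 .
$$

Both integrals converge, so they can be evaluated term by term in $4-2\epsilon$ dimensions. Each monomial of $\mathcal N$ cancels a propagator and leaves one-loop functions:

$$
\begin{aligned}
J_1&=G(2,1)^2-B^2+2B\left[\epsilon G(1+\epsilon,1)+(1-\epsilon)G(2+\epsilon,1)-G(2,\epsilon)\right]\\
&=\left(-\tfrac4\epsilon-12\right)+\left(\tfrac4\epsilon+12\right)+O(\epsilon),\\
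J_2&=G(2,1)^2+B^2+2\left[B-G(2,1)\right]G(2,\epsilon)\\
&=\left(\tfrac2{\epsilon^2}+\tfrac4\epsilon+12\right)-\left(\tfrac2{\epsilon^2}+\tfrac4\epsilon+12\right)+O(\epsilon).
\end{aligned}
$$

Both vanish at $\epsilon=0$, which proves Eq. (11).

We are left with the self-energies. Let $l_1,l_2,l_3$ be the quark momenta, and route the external momentum through the spokes. Differentiating with respect to it gives

$$
e_i=-\frac h{1-\epsilon}\int\frac{(1+\delta)\,l_2\cdot(l_1+l_3)+\sigma n_i}{(l_1^2l_3^2)^{2+\delta}\;l_2^2\,\left[(l_1-l_2)^2(l_2-l_3)^2\right]^{1+\delta}},
$$

where two loop momenta are integrated at fixed $k^2=1$. The three topologies have $k=l_2$, $k=l_1-l_3$ and $k=l_1-l_2+l_3$. The numerators are $n_2=0$ and $n_{1,3}=\langle k\bar l_3l_2\bar l_1\rangle$, where the bracket now stands for the normalized $d$-dimensional trace. The channel $\parallel$ contains $e_1$ and $e_2$ twice each, and the channel $\times$ contains $e_3$ four times.

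The first integral factorizes:

$$
e_1=\frac{2hV_\parallel}{\epsilon+\delta}-\sigma(1-\epsilon)hV_\parallel^2 .
$$

At $\sigma=0$ the three periods coincide, so there $\hat e_2=0$ and $\hat e_3=2h(V_\parallel-V_\times)/(\epsilon+\delta)=-2-7\epsilon$.

At $\delta=0$ we need two irreducible two-loop integrals. The one with unit indices equals $6\zeta_3+O(\epsilon)$. For the one with a doubled outer line, the triangle rule [18] gives $I=B\,[2/\epsilon+G(2+\epsilon,2)]$. Cancelling the numerators against the denominators, we obtain

$$
\begin{aligned}
e_2&=-\frac h{1-\epsilon}\left[BG(2,2)+I-BG(2+\epsilon,2)\right]=\frac{2hB}{1-\epsilon},\\
e_3&=-\frac h{1-\epsilon}\Big\{G(2,1)^2+I-G(2,1)G(2+\epsilon,2)-\tfrac{3\epsilon}2\left[G(2,1)^2+6\zeta_3-G(2,1)G(1+\epsilon,2)\right]\Big\}\\
&=\frac h{1-\epsilon}\left(\frac2\epsilon-2+2\epsilon-9\zeta_3\epsilon\right).
\end{aligned}
$$

The two lines $\sigma=0$ and $\delta=0$ determine the linear functions

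$$
\hat e_1=-\sigma,\qquad\hat e_2=0,\qquad\hat e_3=-2-7\epsilon+(3\zeta_3-2)\sigma .\tag{14}
$$

Combining Eqs. (10), (11) and (14), we find

$$
\hat p_\parallel=-4\epsilon-\sigma,\qquad\hat p_\times=-4-18\epsilon+(6\zeta_3-4)\sigma .
$$

The constant terms were obtained on each line separately, and they agree. At the physical point $\sigma=-4\epsilon$, the ingredients of Eq. (9) are

$$
\begin{aligned}
V_\parallel&=1+3\epsilon+7\epsilon^2,&P_\parallel&=1+\tfrac72\epsilon,\\
V_\times&=1+\epsilon+\epsilon^2,&P_\times&=-3-\left(\tfrac12+24\zeta_3\right)\epsilon .
\end{aligned}
$$

Let $V_n$ and $P_n$ be the coefficients of $\epsilon^n$. We multiply Eq. (9) by $1-\kappa(2+4\epsilon)$ and use $\beta_{a'}=\kappa a'$. The coefficient of $-12T_Fa'a_t^2\kappa$ in Eq. (3) is

$$
-2P_0+\tfrac14P_1+\tfrac{16}3+\tfrac83V_1-\tfrac76V_2 .
$$

It equals $\frac{97}{24}$ in the channel $\parallel$ and $\frac{305}{24}-6\zeta_3$ in the channel $\times$. Hence

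$$
\mathcal F_{\rm III}=T_Fa_t^2a_\lambda^2\left(-790+144\zeta_3\right).\tag{15}
$$

Several published results test these steps:

- Without the dressing, Eq. (3) gives $-12(P_0-2V_1)=60$ in both channels, which is the four-loop coefficient in Eq. (2).
- The component $H^t$ contributes $96\,a_t^2a_\lambda^2$ to $\beta_t$. Adding $-\frac{99}4$ from the quark fields reproduces the three-loop coefficient $\frac{285}4$ [10].
- For $SU(3)$ the gluonic $u_0$ corresponds to the known factor $1+\frac{11}2\alpha_s/\pi$ in the gluon-condensate coefficient of the scalar correlator [19].
- The same integrals determine the fermion anomalous dimension of the Gross–Neveu–Yukawa model. In the notation of Ref. [20], they give $342\lambda^3y$, $84N\lambda^2y^2$ and $(54\zeta_3-159-\frac54)\lambda^2y^2$ at four loops. Here $54\zeta_3-159$ comes from Eq. (14) and $-\frac54$ from sunset insertions. At five loops they give $-18(935+54\zeta_3)\lambda^4y$. All four terms agree with Ref. [20].

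The sum of Eqs. (5), (6) and (15) is our main result:

$$
\boxed{\begin{aligned}
\beta_4\Big|_{a_\lambda^{\,n\ge2}}=a_s^2\,T_F\Big[\,&1686\,a_ta_\lambda^3+a_sa_ta_\lambda^2\left(\tfrac{1047}2C_F-480C_A\right)\\
&+a_t^2a_\lambda^2\left(\tfrac{2193}4N_c-\tfrac{3869}8+144\zeta_3\right)\Big],\\[1ex]
\beta_5\Big|_{a_\lambda^4}=-a_s^2\,T_F\,&a_ta_\lambda^4\left(55368+\tfrac{21168}5\zeta_3\right).
\end{aligned}}\tag{16}
$$

For $SU(3)$ the five-loop part reads

$$
a_s^2a_ta_\lambda^2\left[843\,a_\lambda-371\,a_s+\left(\tfrac{9289}{16}+72\zeta_3\right)a_t\right].
$$

To see the size of these terms, take $g_s=1.1666$, $y_t=0.9369$ and $\lambda=0.1259$ at $\mu=M_t$ [3]. In units of $a_s^2a_ta_\lambda^2$, the four-loop term is $-36$. The three five-loop terms are $0.67$, $-3.20$ and $3.71$, and the six-loop term is $-0.02$. The QCD and Yukawa corrections largely cancel, so the five-loop sum is about 3% of the four-loop term and has the opposite sign. Its effect on the running of $a_s$ is far below the present experimental accuracy.

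In summary, the part of the strong coupling beta-function that is nonlinear in the Higgs self-coupling is now known through five loops in the gaugeless SM, and its leading term in $a_\lambda$ is known at six loops. The five-loop Yukawa terms with at most one power of $a_\lambda$ have not been obtained here, and they are expected to be numerically larger. The reduction of the quark box to self-energies, Eq. (11), may be useful in their calculation.
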